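\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\S}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\Bt}{B_{\mathrm{tan}}}
\newcommand{\Br}{B_{\mathrm{rad}}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Local energy on slowly rotating Kerr backgrounds]
{A short proof of the local energy estimate on slowly rotating Kerr backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Tataru and
Tohaneanu on uniform energy bounds and local energy decay for the wave
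equation on Kerr space-times with small angular momentum. An explicit
Schwarzschild multiplier is applied in Kerr without modification. The
error it produces at the trapped set is estimated by Plancherel's
theorem and two integrations by parts.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the local energy estimate of Tataru and
Tohaneanu \cite[Theorem 4.1]{TT} for the equation $\Box_Ku=f$ on a Kerr
background with $|a|\ll M$. The estimate holds for all finite energy
solutions, extends across the event horizon, has the scale invariant
weights at infinity, and degenerates only on the trapped set in phase
space. Our purpose is to give a simpler proof which keeps all of these
features.

The proof in \cite{TT} starts from the Schwarzschild multiplier of
\cite{MMTT}. In Kerr no vector field multiplier has a pointwise positive
bulk term \cite{Al}, so a pseudodifferential correction is added. It is
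made polynomial in the time frequency by the Malgrange preparation
theorem, and positivity is obtained from a representation as a sum of
eight squares together with the Weyl calculus. This method was extended
to perturbations of Kerr in \cite{LT,MaSz}. A second approach, due to
Dafermos and Rodnianski \cite{DR2,DR3}, separates variables completely
and chooses multipliers for several frequency ranges; it covers all
$|a|<M$ in \cite{DRSR}. A third, due to Andersson and Blue \cite{AB} and
extended by He and Klainerman \cite{HK}, stays in physical space but
commutes with second order symmetries, and so needs higher order energies.

Here we do not correct the multiplier. Its bulk term is negative at some
points near the photon sphere, but only its integral matters. The
dangerous part of the bulk term is a combination of two quadratic forms:
the non-radial part $H$ of the Lagrangian, and its radial derivative $H'$.
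If $w$ is supported near the photon sphere, then multiplying the equation
by $b(r)w$ and by $b(r)\partial_rw$ gives
\[
 \Big|\int b\,H[w]\Big|+\Big|\int b\,H'[w]\Big|\lesssim
 \|b\|_{C^2}\big(\|w\|_{L^2}^2+\|\partial_rw\|_{L^2}^2+\|\Box_Kw\|_{L^2}^2\big).
\]
None of the norms on the right is affected by trapping. For each fixed
frequency in $t$ and $\phi$ we may therefore change the two coefficients
by $O(a)$ at an acceptable cost, and an explicit change makes the
integrand nonnegative. This is Lemma~\ref{trap}, which contains the whole
analysis of trapping. It needs no spheroidal harmonics and no regularity
in the frequency variables.

The remaining steps use explicit multipliers, and no local energy
estimate is quoted, not even for Schwarzschild. We assume only the local
theory of linear wave equations and the principal symbol calculus. The
latter enters the proof only in Lemma~\ref{norms}, because the norms of
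\cite{TT} are defined in terms of it. One piece of notation in those norms
requires interpretation; see \eqref{LEKstar} and Remark~\ref{sum}.

Several ingredients are borrowed. Centering a multiplier at a frequency
dependent radius is the idea of \cite{TT,DR2}. Frequency analysis in
$(t,\phi)$ alone is also used in \cite{DHRT}, where the estimate of
\cite{DRSR} is an input. The vector field $Z$ in \eqref{Z}, which detects
trapping, is the operator $\mathfrak T$ of \cite{HK}. At the horizon we
use the red shift method of \cite{DR1}. The sources of the radial
multipliers are given where they appear.

Section 2 sets up the multiplier identity and recalls the Minkowski
multiplier that we use for large $r$. Section 3 contains the two
Schwarzschild multipliers. In Section 4 we describe the Kerr space-time
and the norms, state the result as Theorem~\ref{Kerr}, and prove it.

\section{Local energy in the Minkowski space-time}

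We use coordinates $(t,r,\omega)$, with $x=r\omega\in\R^3$, and write
\[
 |\nabla u|^2=u_t^2+u_r^2+r^{-2}|\nabla_\omega u|^2,\qquad
 |u|_1^2=|\nabla u|^2+r^{-2}u^2 .
\]
Solutions are real valued. With $A_j=\{2^{j-1}\le r\le2^j\}$, the
Minkowski local energy norm and its dual are
\[
 \|u\|_{LE_M}=\sup_{j\in\Z}2^{-j/2}\|u\|_{L^2(A_j,\,dtdx)},\qquad
 \|f\|_{LE_M^*}=\sum_{j\in\Z}2^{j/2}\|f\|_{L^2(A_j,\,dtdx)}.
\]
Divergences, and integrals with no measure displayed, refer to
$dt\,dr\,d\omega$. On level sets of $t$ or $r$ the corresponding factor
is omitted.

Let $G$ be a symmetric contravariant $2$-tensor independent of $t$, and
set $G[u]=G(du,du)$ and $Pu=\dv(G\,du)$. A \emph{multiplier} consists of
vector fields $X,W$ and a function $q$. Its current is
\[
 J=(Xu+qu)\,G\,du-\tfrac12G[u]\,X+u^2W .
\]
The product rule gives $\dv J=(Xu+qu)Pu+B$, with the bulk term
\begin{equation}\label{bulk}
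 B=-\tfrac12(\mathcal L_XG)[u]+(q-\tfrac12\dv X)G[u]+u\,G(dq,du)+\dv(u^2W).
\end{equation}
The multiplier $X=\partial_t$, $q=0$, $W=0$ has $B=0$. Integration over
$\{0\le t\le s,\ r\ge r_0\}$ yields
\begin{equation}\label{identity}
 -\int_{t=s}J^t+\int_{r=r_0}J^r+\int B=-\int_{t=0}J^t-\int(Xu+qu)Pu .
\end{equation}

Suppose that $G[u]=\Delta(r)u_r^2+H[u]$, where $H$ is a quadratic form in
$(u_t,\nabla_\omega u)$. Let $H'$ be the form obtained by differentiating
the coefficients of $H$ in $r$. For a radial multiplier
$X=F(r)\partial_r$, $q=q(r)$, $W=m(r)\partial_r$, formula \eqref{bulk}
becomes $B=\Br+\Bt$, where
\begin{equation}\label{radial}
\begin{aligned}
 \Br&=\big((q+\tfrac12F')\Delta-\tfrac12F\Delta'\big)u_r^2
        +(\Delta q'+2m)uu_r+m'u^2,\\
 \Bt&=-\tfrac12F\,H'[u]+\ell\,H[u],\qquad \ell=q-\tfrac12F'.
\end{aligned}
\end{equation}

For the Minkowski metric we take $G^M$ with $\Delta=r^2$ and
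$H[u]=|\nabla_\omega u|^2-r^2u_t^2$. Given $R\ge1$, we use the variant of
Morawetz's multiplier from \cite{St,MeSo},
\begin{equation}\label{far}
 F=\frac r{r+R},\qquad q=\frac1{r+R},\qquad m=\frac{F^2}2 .
\end{equation}
By \eqref{radial} its bulk term is
\begin{equation}\label{BM}
 B^M=\frac{Rr^2}{2(r+R)^2}(u_t^2+u_r^2)
 +\frac{2r+R}{2(r+R)^2}|\nabla_\omega u|^2+\frac{Rr}{(r+R)^3}u^2 .
\end{equation}
Thus $B^M\ge0$ everywhere, and $B^M\gtrsim R\,|u|_1^2$ for $R/2\le r\le R$.

\section{Local energy in the Schwarzschild space-time}

Let the mass be $1$, and let $G^S$ be $r^2$ times the inverse metric. In
Schwarzschild coordinates $(t_S,r,\omega)$ it has the above form, with
\[
 \Delta=r(r-2),\qquad H[u]=|\nabla_\omega u|^2-\frac{r^3}{r-2}u_t^2 .
\]
Put $v=t_S+r^*$, where $dr^*=r^2\Delta^{-1}dr$. In the coordinates
$(v,r,\omega)$,
\begin{equation}\label{EF}
 G^S[u]=r(r-2)u_r^2+2r^2u_ru_v+|\nabla_\omega u|^2,
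\end{equation}
which is smooth across the horizon $r=2$. Our time function is
$t=v-\mu(r)$, where $\mu$ is smooth, equals $r^*$ for $r\ge5/2$, and
makes the level sets of $t$ space-like. Unless stated otherwise we work
in the coordinates $(t,r,\omega)$. The derivative in $r^*$ at fixed $t_S$
is then the smooth vector field
\[
 \partial_*=\Big(1-\frac2r\Big)\partial_r+\kappa(r)\partial_t,\qquad
 \kappa(2)=1,\qquad \kappa=0\ \text{ for } r\ge5/2 .
\]
Define the degenerate energy
\[
 E_0(s)=\int_{t=s,\ r\ge2}r^2u_t^2+r(r-2)u_r^2+|\nabla_\omega u|^2 .
\]
It controls $\int_{t=s,\,r\ge2}u^2$, by Hardy's inequality
\begin{equation}\label{hardy}
 \int_2^\infty u^2\,dr\le4\int_2^\infty(r-2)^2u_r^2\,dr .
\end{equation}

A single multiplier which works for all spherical harmonics was first
found in \cite{MMTT}, and an explicit one, with boundary terms controlled
by $E_0$, in \cite{HMV}. The next lemma is in the same spirit. Its profile
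$1-9/r^2$ was used in \cite{Jo} for gravitational perturbations.

\begin{lemma}\label{schw}
Let $C_0$ be a large constant, and let
\[
 X=\Big(1-\frac9{r^2}\Big)\partial_*+C_0\partial_t,\qquad
 q=\frac{r-2}{r^2},\qquad W=\frac{r^2-4r+6}{2r^2}\,\partial_* .
\]
Then for $G^S$ we have $-\int_{t=s,\,r\ge2}J^t\approx E_0(s)$, and the bulk
term is
\begin{equation}\label{BS}
 B^S=\frac{(r-3)^2(r+3)}{r^4}|\nabla_\omega u|^2
 +\frac{(6r\,\partial_*u+u)^2}{2r^3}+\frac{6r^2-29r+36}{2r^4}\,u^2 .
\end{equation}
The last coefficient is positive, since $29^2<4\cdot6\cdot36$.
\end{lemma}

\begin{proof}
To compute $B^S$ we drop $C_0\partial_t$ and use \eqref{radial} in
Schwarzschild coordinates. With $\sigma=(r+3)/r^4$ we have
\begin{equation}\label{Fl}
 F=\sigma\,r(r-2)(r-3),\qquad \ell=\sigma\,(r-3)^2,\qquad
 m=\frac12-\frac3r+\frac7{r^2}-\frac6{r^3}.
\end{equation}
Since $H'[u]=-2r^2(r-3)(r-2)^{-2}u_t^2$, the terms in $u_t^2$ cancel and
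$\Bt=\ell|\nabla_\omega u|^2$. Also
\[
 \Br=\frac{18(r-2)^2}{r^3}u_r^2+\frac{6(r-2)}{r^3}uu_r
 +\frac{3r^2-14r+18}{r^4}u^2 ,
\]
where $(r-2)u_r=r\partial_*u$ in these coordinates. Completing the square
gives \eqref{BS}.

In the coordinates $(t,r,\omega)$, writing $G$ for $G^S$,
\[
 -J^t=\tfrac12X^t\big(-G^{tt}u_t^2+\Delta u_r^2+|\nabla_\omega u|^2\big)
 -(Fu_r+qu)(G^{tt}u_t+G^{tr}u_r)-W^tu^2 .
\]
Here $X^t=C_0+O(1)$, $-G^{tt}\approx r^2$ and $|F|+r|q|\lesssim1-2/r$,
while $G^{tr}$ and $W^t$ vanish for $r\ge5/2$. The integral of the first
term is comparable to $C_0E_0(s)$. By \eqref{hardy}, the others contribute
$O(E_0(s))$, independently of $C_0$.
\end{proof}

At the horizon we use multipliers with $q=0$, $W=0$, whose currents and
bulk terms we denote by $J_X$, $B_X$. For a function $\psi(r)$,
\begin{equation}\label{scale}
 J_{\psi X}=\psi J_X,\qquad B_{\psi X}=\psi B_X+\psi'J_X^r .
\end{equation}
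Let $N$ be the field $\partial_v-\partial_r$ of the coordinates
$(v,r,\omega)$. It is future time-like for $r\ge1$. In those coordinates
\eqref{EF} gives, at $r=2$,
\[
 B_N=u_r^2+4u_ru_v,\qquad J_N^r=4u_v^2+\tfrac12|\nabla_\omega u|^2 .
\]
Hence we have the red shift inequality of \cite{DR1},
\begin{equation}\label{red}
 B_N+2J_N^r\gtrsim|\nabla u|^2\qquad\text{for $r$ near }2 .
\end{equation}

\section{Local energy decay in the Kerr space-time}

Let $\Delta=r^2-2Mr+a^2$, with roots $r_-<r_+$, and let
$\rho^2=r^2+a^2\cos^2\theta$. We choose the unit of length so that
$r_+=2$. Then $M=1+a^2/4$, and the horizon does not move with $a$.

Let $G$ be $\rho^2$ times the inverse Kerr metric. The volume form is
$\rho^2dt\,dr\,d\omega$, so $P=\rho^2\Box_K$. In Boyer--Lindquist coordinates
\[
 G[u]=\Delta u_r^2+H[u],\qquad H[u]=Q[u]-\Delta^{-1}(Yu)^2,
\]
where
\[
 Y=(r^2+a^2)\partial_t+a\partial_\phi,\qquad
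 Q[u]=u_\theta^2+\Big(a\sin\theta\,u_t+\frac{u_\phi}{\sin\theta}\Big)^2 .
\]
The form $Q$ is nonnegative and independent of $r$. Therefore
\begin{equation}\label{Z}
 H'[u]=-2\Delta^{-2}\,Yu\,Zu,\qquad
 Z=2r\Delta\,\partial_t-(r-M)Y=z_0\partial_t-a(r-M)\partial_\phi,
\end{equation}
with $z_0=r^3-3Mr^2+a^2r+a^2M$.

In the ingoing coordinates given by $dv=dt+(r^2+a^2)\Delta^{-1}dr$ and
$d\phi_+=d\phi+a\Delta^{-1}dr$, one has
$G[u]=\Delta u_r^2+2u_rYu+Q[u]$. As in \cite{TT}, we use a time function
$v-\mu(r)$ with space-like level sets, and an angle which differs from
$\phi_+$ by a smooth function of $r$. They agree with the Boyer--Lindquist
coordinates for $r\ge5M/2$, depend smoothly on $a$, and reduce to the
coordinates of Section 3 for $a=0$. From now on $t,\phi$ denote these
coordinates, which are called $\tilde v,\tilde\phi$ in \cite{TT}.

In these coordinates $G-G^S=O(a)$ in $C^\infty$ on compact intervals of
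$r$. For $r\ge4$ the explicit formulas give
\begin{equation}\label{close}
 |(G-G^S)[u]|+r\,|(\partial_r(G-G^S))[u]|\lesssim|a|\,r\,|\nabla u|^2 .
\end{equation}
The same bound without the factor $|a|$ holds for $G-G^M$.

Given $r_e\in(r_-,r_+)$, let $\M_R=\{t\ge0,\ r\ge r_e\}$. Its boundary
consists of the space-like surfaces $\Sigma_R^-=\M_R\cap\{t=0\}$ and
$\Sigma_R^+=\M_R\cap\{r=r_e\}$. The energies are
\[
 E[u](s)=\int_{t=s,\ r\ge r_e}r^2|\nabla u|^2,\qquad
 E[u](\Sigma_R^\pm)=\int_{\Sigma_R^\pm}r^2|\nabla u|^2 .
\]
As usual, finite energy data are limits in the energy norm of smooth data
with bounded support; this excludes nonzero constants.

We next recall the norms of \cite{TT}. Fix an open interval $I\ni3$ with
$\bar I\subset(5/2,4)$, and $\chi\in C_c^\infty(I)$ with $0\le\chi\le1$ and
$\chi=1$ near $3$. For small $a$ our coordinates are those of Boyer and
Lindquist near $\bar I$. Let $\tau,\Phi,\eta$ be the variables dual to
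$t,\phi,x$, and let
\[
 y=(r^2+a^2)\tau+a\Phi,\qquad z=z_0\tau-a(r-M)\Phi
\]
be the symbols of $Y/i$ and $Z/i$. The polynomial $R_a$ which locates the
trapped rays in \cite{TT} is the product $yz$. For $|\Phi|\le6|\tau|$ we
have $y/\tau=r^2+O(a)$ and $z/\tau=r^2(r-3)+O(a)$, with all derivatives.
So near $\bar I$ it has exactly one root $r=r_a(\tau,\Phi)$, which is a
simple zero of $z$.

Near $\bar I$ the symbol of $G$ factors as
$G^{tt}(\tau-\tau_1)(\tau-\tau_2)$, where
$\tau_1(x,\eta)>0>\tau_2(x,\eta)$ are smooth and homogeneous of degree one
for $\eta\neq0$. Since
\begin{equation}\label{32}
 \frac{r^3}{r-2}\le32<6^2\qquad\text{on }[5/2,4],
\end{equation}
the symbol of $H$ is positive when $|\Phi|>6|\tau|$ and $a$ is small. Hence
$|\Phi|\le6|\tau_i|$, and we may define $c_i=r-r_a(\tau_i,\Phi)$. As the
zero of $z$ is simple,
\begin{equation}\label{ci}
 c_i=e_i\,z(r,\tau_i,\Phi),\qquad
 \text{$e_i(x,\eta)$ smooth and homogeneous of degree $-1$.}
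\end{equation}

We cut off all symbols for $|\eta|\le1$ and outside a neighborhood of
$\bar I$, and quantize them on $\R^3$. Other quantizations give equivalent
norms. With Sobolev norms taken in $x$, and all norms $L^2$ in time, set
\[
 \|h\|_{L^2_{c_i}}^2=\|c_i(x,D)h\|_{L^2}^2+\|h\|_{H^{-1}}^2,\qquad
 \|g\|_{c_iL^2}^2=\inf_{g=c_i(x,D)g_1+g_2}
 \big(\|g_1\|_{L^2}^2+\|g_2\|_{H^1}^2\big).
\]
The local energy norm is
\begin{align*}
 \|u\|_{LE_K^1}={}&\|\chi(D_t-\tau_2(x,D))\chi u\|_{L^2_{c_1}}
 +\|\chi(D_t-\tau_1(x,D))\chi u\|_{L^2_{c_2}}\\
 &+\|(1-\chi^2)u_t\|_{LE_M}+\|(1-\chi^2)r^{-1}\nabla_\omega u\|_{LE_M}
 +\|u_r\|_{LE_M}+\|r^{-1}u\|_{LE_M},
\end{align*}
and the inhomogeneous term is measured by
\begin{equation}\label{LEKstar}
 \|f\|_{LE_K^*}=\|(1-\chi)f\|_{LE_M^*}+\|\chi f\|_{c_1L^2}+\|\chi f\|_{c_2L^2}.
\end{equation}
In \cite{TT} the last two terms are written as $\|\chi f\|_{c_1L^2+c_2L^2}$.
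The reading \eqref{LEKstar} is the one required by the duality used there;
compare the restatement in \cite{To}. With the algebraic sum of the two
spaces the theorem would be false, as we show in Remark~\ref{sum}.

\begin{theorem}[Tataru--Tohaneanu]\label{Kerr}
Let $|a|/M$ be sufficiently small and $r_-<r_e<r_+$. If $u$ solves
$\Box_Ku=f$ in $\M_R$, with finite energy data and $f\in LE_K^*$, then
\[
 \|u\|_{LE_K^1}^2+\sup_{s\ge0}E[u](s)+E[u](\Sigma_R^+)\lesssim
 E[u](\Sigma_R^-)+\|f\|_{LE_K^*}^2 .
\]
\end{theorem}

We will apply the multiplier of Lemma~\ref{schw} to the Kerr tensor $G$.
For $r\in I$ the bulk term is given by \eqref{radial}, with $F$ and $\ell$
as in \eqref{Fl}. Its tangential part satisfies
\begin{equation}\label{Btan}
 \Bt[u]=-\tfrac12FH'[u]+\ell H[u]
 =\ell\,|\nabla_\omega u|^2+O(a)\big(u_t^2+|\nabla_\omega u|^2\big).
\end{equation}
The local energy norm does not control the last term. The next lemma
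replaces it, after integration, by a term which is controlled. We write
$\|\cdot\|$ for the $L^2$ norm and put
\[
 \|w\|_*^2=\|w\|^2+\|w_r\|^2+\|Pw\|^2 .
\]

\begin{lemma}\label{trap}
For $w\in C_c^\infty(\R\times I\times\S^2)$ we have, uniformly in small $a$,
\[
 \int\Bt[w]\ge-C|a|\,\|w\|_*^2,\qquad \|Zw\|\lesssim\|w\|_* .
\]
\end{lemma}

\begin{proof}
No coefficient depends on $t$ or $\phi$. By Plancherel's theorem it
suffices to prove both bounds, uniformly in $(\tau,\Phi)\ne0$, for a single
mode. So let $w$ be a complex function on $I\times\S^2$ with
$w_\phi=i\Phi w$, replace $\partial_t$ by $i\tau$, and read the quadratic
forms as Hermitian forms. For a real function $b(r)$, integration by parts gives
\begin{align*}
 \Re\int Pw\,b\bar w&=-\int bH[w]-\Re\int\Delta w_r\,(b\bar w)_r,\\
 2\Re\int Pw\,b\bar w_r&=\int bH'[w]+\int b'H[w]
 +\int(b\Delta'-b'\Delta)|w_r|^2 .
\end{align*}
Using the first identity for $b$ and $b'$, and the second for $b$, we get
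\begin{equation}\label{free}
 \Big|\int bH[w]\Big|+\Big|\int bH'[w]\Big|\lesssim\|b\|_{C^2(I)}\|w\|_*^2 .
\end{equation}

Suppose that $|\Phi|\le6|\tau|$. Then $\zeta=z/y$ equals $r-3+O(a)$ in
$C^2(I)$, and
\[
 H[w]=Q[w]-\Delta^{-1}y^2|w|^2,\qquad H'[w]=-2\zeta\Delta^{-2}y^2|w|^2 .
\]
Taking $b=\zeta\Delta^2$ in \eqref{free} gives $\|zw\|\lesssim\|w\|_*$. Next let
\[
 \tilde F=\sigma\Delta\zeta,\qquad\tilde\ell=\sigma\zeta^2 .
\]
By \eqref{Fl} these differ from $F$ and $\ell$ by $O(a)$ in $C^2(I)$. By
\eqref{free}, substituting them for $F$ and $\ell$ changes $\int\Bt[w]$ by
$O(a)\|w\|_*^2$. The new integrand is
\[
 -\tfrac12\tilde FH'[w]+\tilde\ell H[w]=\sigma\zeta^2Q[w]\ge0 .
\]

Suppose instead that $|\Phi|>6|\tau|$. Then
$|\nabla_\omega w|^2\ge\Phi^2|w|^2\ge36\tau^2|w|^2$, so \eqref{32} gives
$H[w]\gtrsim|\nabla_\omega w|^2+\tau^2|w|^2$. By \eqref{free} with $b=1$,
\[
 \|\nabla_\omega w\|+\|\tau w\|\lesssim\|w\|_* .
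\]
This bounds $\|zw\|$. It also bounds the error term in \eqref{Btan}, and
$\ell\ge0$.
\end{proof}

It remains to relate $Z$ to the norms in the theorem. We use the following
standard facts \cite[\S18.1]{Ho}. An operator of order $k$ maps $H^s$ to
$H^{s-k}$. Up to an error of one order less, the symbol of a product is the
product of the symbols, and the symbol of an adjoint is the conjugate symbol.

\begin{lemma}\label{norms}
The following hold uniformly in small $a$.

(i) For $w\in C_c^\infty(\R\times I\times\S^2)$,
\[
 \|\chi(D_t-\tau_2(x,D))w\|_{L^2_{c_1}}
 +\|\chi(D_t-\tau_1(x,D))w\|_{L^2_{c_2}}\lesssim\|w\|_* .
\]

(ii) On any slab $\{0\le t\le s,\ r\ge2\}$,
\[
 \|f\|_{LE_M^*}\lesssim\|f\|_{LE_K^*},\qquad
 \Big|\int\rho^2f\,u_t\Big|\lesssim\|f\|_{LE_K^*}\|u\|_{LE_K^1}.
\]
\end{lemma}

\begin{proof}
(i) We first show that
\begin{equation}\label{dt}
 \|\partial_tw\|_{H^{-1}}+\|\partial_tZw\|_{H^{-1}}\lesssim\|w\|_* .
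\end{equation}
We have $PZw=\partial_tP(z_0w)-a\partial_\phi P((r-M)w)$, and
$\|P(bw)\|\lesssim\|w\|_*$ for smooth $b(r)$. Let $U$ be $G^{tt}w$ or
$G^{tt}Zw$. Solving the equation for the term with two time derivatives,
and using $\|Zw\|\lesssim\|w\|_*$, we find in both cases
\[
 \partial_t^2U=\partial_tU_1+U_2,\qquad
 \|U\|+\|U_1\|_{H^{-1}}+\|U_2\|_{H^{-2}}\lesssim\|w\|_* .
\]
Take the Fourier transform in $(t,x)$. Treating
$|\tau|\le\langle\eta\rangle$ and $|\tau|>\langle\eta\rangle$ separately gives
\[
 \langle\eta\rangle^{-1}|\tau\hat U|\le|\hat U|
 +\langle\eta\rangle^{-1}|\hat U_1|+\langle\eta\rangle^{-2}|\hat U_2|,
\]
and \eqref{dt} follows.

Since $z$ is affine in $\tau$, \eqref{ci} implies
\[
 c_1(\tau-\tau_2)=e_1\big[(\tau-\tau_2)z-z_0(\tau-\tau_1)(\tau-\tau_2)\big].
\]
Comparing the coefficients of the powers of $D_t$, we obtain
\begin{align*}
 c_1(x,D)\chi(D_t-\tau_2(x,D))w
 ={}&\chi e_1(x,D)\Big[\frac1i(D_t-\tau_2(x,D))Zw+\frac{z_0}{G^{tt}}Pw\Big]\\
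 &+S_{-1}D_tw+S_0w,
\end{align*}
where $S_k$ is a spatial operator of order $k$; the terms with $D_t^2$
cancel exactly. By \eqref{dt} and Lemma~\ref{trap} the right side has $L^2$
norm $O(\|w\|_*)$. The $H^{-1}$ norm of $\chi(D_t-\tau_2(x,D))w$ is also
bounded by \eqref{dt}. The second term in (i) is treated symmetrically.

(ii) The first bound holds because $c_i(x,D)$ is bounded on $L^2$. The
operator $c_i(x,D)$ is selfadjoint, and commutes with operators of order
zero, up to errors of order $-1$. So for every $S$ of order zero,
\begin{equation}\label{dual}
 |\langle g,Sh\rangle|\lesssim\|g\|_{c_iL^2}\|h\|_{L^2_{c_i}} .
\end{equation}
Let $u_1=\chi(D_t-\tau_2(x,D))\chi u$ and $u_2=\chi(D_t-\tau_1(x,D))\chi u$.
The symbol $\gamma=\tau_1/(\tau_1-\tau_2)$ satisfies
$\gamma\tau_2+(1-\gamma)\tau_1=0$. Hence
\[
 \chi^2D_tu=\gamma(x,D)u_1+(1-\gamma(x,D))u_2+S_0\chi u
\]
with $S_0$ of order zero. Now \eqref{dual}, with $g=\chi f$, bounds
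$\int\rho^2\chi^3fu_t$. Since $0\le1-\chi^3\le2(1-\chi^2)$, the rest of the
integral is $O(\|f\|_{LE_M^*}\|(1-\chi^2)u_t\|_{LE_M})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Kerr}]
We first work outside the horizon, with constants independent of small
$a$. Let $\Omega_s=\{0\le t\le s,\ r\ge2\}$ and fix $T>0$. Put
\[
 |u|_\chi^2=u_r^2+r^{-2}u^2+(1-\chi^2)|\nabla u|^2,
\]
and define
\begin{align*}
 \cN&=\sup_{0\le s\le T}\int_{t=s,\,r\ge2}r^2|\nabla u|^2
 +\int_{\Omega_T\cap\{r=2\}}\big(u_t^2+|\nabla_\omega u|^2\big)
 +\big\||u|_\chi\big\|_{LE_M(\Omega_T)}^2,\\
 \cR&=E[u](0)+\|f\|_{LE_K^*}^2+\|f\|_{LE_K^*}\cN^{1/2}+|a|\cN .
\end{align*}
Our goal is $\cN\lesssim\cR$, uniformly in $T$. Summing over dyadic regions
shows that
\begin{equation}\label{tail}
 \int_{\Omega_T\cap\{r\ge L\}}|u|_\chi^2\lesssim L^{-1}\cN,\qquad L\ge2 .
\end{equation}

Since $f\in L^2(dtdx)$, the energy estimate on the finite interval $[0,T]$
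shows that $\cN<\infty$. It also shows that $u$ is a limit, in energy and
in flux, of smooth solutions with bounded support whose inhomogeneous terms
converge in $L^2(dtdx)$. This justifies the use of \eqref{identity} for $u$,
and of Lemmas~\ref{trap} and \ref{norms}(i) for smooth cutoffs of $u$.

For $s\le T$ choose $\beta\in C_c^\infty((0,s))$ with $0\le\beta\le1$,
$\|\beta\|_{C^2}\lesssim1$ and $\beta=1$ on $[1,s-1]$. If $s\le2$, take
$\beta=0$. Let $w=\beta(t)\chi(r)u$. The commutator $[P,\chi]u$ involves
only $u$ and $u_r$, and $[P,\beta]$ is supported in two time intervals of
unit length. Hence
\begin{equation}\label{w}
 \|w\|_*^2\lesssim\cN+\|f\|_{LE_K^*}^2 .
\end{equation}
Take $s=T$. Using Lemma~\ref{norms}(i) for $1\le t\le T-1$, and the energy
for the remaining times, we get
\begin{equation}\label{LEN}
 \|u\|_{LE_K^1(\Omega_T)}^2\lesssim\cN+\|f\|_{LE_K^*}^2 .
\end{equation}
Then Lemma~\ref{norms}(ii) gives, for all $s\le T$,
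\begin{equation}\label{source}
 \Big|\int_{\Omega_s}u_t\,Pu\Big|+\int_{\Omega_s}|u|_\chi|Pu|\lesssim\cR .
\end{equation}
This bounds the last term of \eqref{identity} in Steps 1--4, where $r_0=2$.

\medskip
\emph{Step 1: The Schwarzschild multiplier.} Apply \eqref{identity} to $G$
on $\Omega_s$, with the multiplier of Lemma~\ref{schw}. By \eqref{close}
and \eqref{hardy}, the terms at $t=0$ and $t=s$ differ from their
Schwarzschild values by $O(a)\cN$. On the horizon $q$ and $W^r$ vanish,
$X=(C_0-\frac54)\partial_t$, and $G\,dr=Y$. So there
\[
 J^r=(C_0-\tfrac54)\,u_t\big((4+a^2)u_t+au_\phi\big)
 \ge-C|a|\big(u_t^2+|\nabla_\omega u|^2\big),
\]
and the integral of $J^r$ is at least $-C|a|\cN$.

Split the bulk term as $\chi^2\Bt+(B-\chi^2\Bt)$. For $1\le t\le s-1$ we
have $\chi^2\Bt[u]=\Bt[w]$. For the remaining times \eqref{Btan} gives
\[
 \chi^2\Bt[u]-\Bt[w]\ge(1-\beta^2)\chi^2\ell\,|\nabla_\omega u|^2
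 -C|a|\chi^2|u|_1^2\ge-C|a|\chi^2|u|_1^2 .
\]
By Lemma~\ref{trap} and \eqref{w}, it follows that
\[
 \int_{\Omega_s}\chi^2\Bt[u]\ge-C\cR .
\]
The other part, $B-\chi^2\Bt$, differs from its Schwarzschild value by
$O(a)|u|_\chi^2$. For $r\in I$ this is because it equals
$\Br+(1-\chi^2)\Bt$, and $\Br$ involves only $u$ and $u_r$. For other
$r\le4$ it follows from smoothness in $a$. For $r\ge4$ it follows from
\eqref{radial} and \eqref{close}, since
\begin{equation}\label{size}
 |F|+r|F'|+r|q|+r^2|q'|\lesssim1
\end{equation}
and the terms containing $m$ do not depend on the metric. By \eqref{tail}
this error has integral $O(a)\cN$. From \eqref{BS} we conclude that
\begin{equation}\label{step1}
 \sup_{s\le T}E_0(s)\lesssim\cR,\qquad
 \int_{\Omega_T\cap\{r\le L\}}(\partial_*u)^2+u^2
 +(1-\chi^2)|\nabla_\omega u|^2\lesssim_L\cR .
\end{equation}

\medskip
\emph{Step 2: The time derivative.} Let $0\le\psi\in C_c^\infty((2,\infty))$,
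and take $X=W=0$, $q=-(1-\chi^2)\psi(r)$. By \eqref{bulk},
\[
 B=(1-\chi^2)\psi\Big(\frac{r^3}{r-2}\big(u_t^2-(\partial_*u)^2\big)
 -|\nabla_\omega u|^2\Big)+r^2q'u\,\partial_*u+O(a)|u|_\chi^2 .
\]
By \eqref{step1}, \eqref{hardy}, \eqref{tail} and \eqref{source}, all terms in
\eqref{identity} other than the displayed one with $u_t^2$ are $O(\cR)$.
Therefore
\begin{equation}\label{step2}
 \int_{\Omega_T\cap\{2+\delta\le r\le L\}}|u|_\chi^2\lesssim_{\delta,L}\cR,
 \qquad\delta>0 .
\end{equation}

\medskip
\emph{Step 3: The horizon.} Recall the positivity of the energy-momentum
tensor. If $X$ is future time-like, then $-J_X^t$ is a positive definite
form in $\nabla u$. So is $J_X^r$ for $r_-<r<2$, where $G\,dr$ is future
time-like. On the null surface $r=2$, $J_X^r$ is a positive definite form
in $(u_t,\nabla_\omega u)$.

Let $N$ be the field of Section 3, with the same components in
$(t,r,\omega)$. For small $a$ it is future time-like on $2\le r\le5/2$, and
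\eqref{red} holds for $G$ on a fixed interval $|r-2|\le\delta\le1/4$. Take
\begin{equation}\label{XN}
 X=\psi(r)e^{\Lambda(r-2)}N,\qquad q=0,\qquad W=0,
\end{equation}
with $\Lambda=2$, where now $\psi\ge0$ equals $1$ for $r\le9/4$ and $0$ for
$r\ge5/2$. By \eqref{scale} and \eqref{red}, $B\gtrsim|\nabla u|^2$ for
$2\le r\le2+\delta$. The rest of the bulk term is controlled by
\eqref{step2}. So \eqref{identity} bounds by $C\cR$ the horizon term in
$\cN$, the energy in $2\le r\le9/4$, and the space-time integral of
$|\nabla u|^2$ over $2\le r\le2+\delta$. Together with \eqref{step1} and
\eqref{step2}, this shows that the first two terms of $\cN$ are $O(\cR)$,
and that
\begin{equation}\label{step3}
 \int_{\Omega_T\cap\{r\le L\}}|u|_\chi^2\lesssim_L\cR .
\end{equation}

\medskip
\emph{Step 4: Large $r$.} Multiply the multiplier \eqref{far} by a cutoff
which vanishes for $r\le4$ and equals $1$ for $r\ge5$. The result satisfies
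\eqref{size} uniformly in $R$. Its boundary terms are $O(\cR)$, by Step 3
and \eqref{hardy}. Its bulk term is $O(|u|_1^2)$ for $4\le r\le5$. For
$r\ge5$ it is $B^M+O(|u|_1^2)$, by the bound for $G-G^M$ stated after
\eqref{close}. Hence \eqref{BM}, \eqref{step3} and \eqref{tail} give, for
all $R\ge10$,
\[
 R\int_{\Omega_T\cap\{R/2\le r\le R\}}|u|_1^2
 \le C\cR+C\int_{\Omega_T\cap\{r\ge4\}}|u|_1^2
 \le C_L\cR+CL^{-1}\cN .
\]
The remaining dyadic regions are covered by \eqref{step3}. Thus
$\cN\le C_L\cR+CL^{-1}\cN$, with $C$ independent of $L$. We fix $L$ large to
get $\cN\lesssim\cR$, and then take $a$ small. With \eqref{LEN} this yields
\begin{equation}\label{ext}
 \cN+\|u\|_{LE_K^1(\Omega_T)}^2\lesssim E[u](0)+\|f\|_{LE_K^*}^2 .
\end{equation}

\medskip
\emph{Step 5: The interior.} Modify $N$ for $r\le 2-\delta/2$, if necessary,
so that it is future time-like on $r_e\le r\le5/2$ and still independent of
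$t$. For $r\le2$ the bulk term of \eqref{XN} is
$e^{\Lambda(r-2)}(B_N+\Lambda J_N^r)$. Near $r=2$ this is positive definite
for all $\Lambda\ge2$, by \eqref{red} and $J_N^r\ge0$. On the rest of
$[r_e,2]$ it is positive definite for large $\Lambda$, because $J_N^r$ is.

Fix such a $\Lambda$ and apply \eqref{identity} with $r_0=r_e$. The bulk
term in $r\ge2$ is bounded by \eqref{ext}, and the term with $f$ is handled
by the Cauchy--Schwarz inequality. We obtain, for $s\le T$,
\[
 \int_{\substack{t=s\\ r_e\le r\le2}}|\nabla u|^2
 +\int_{\substack{0\le t\le s\\ r=r_e}}|\nabla u|^2
 +\int_{\substack{0\le t\le s\\ r_e\le r\le2}}|\nabla u|^2
 \lesssim E[u](0)+\|f\|_{LE_K^*}^2 .
\]
Finally, $u$ itself is controlled by
\[
 \int_{r_e}^2u^2\,dr\lesssim\int_{r_e}^{5/2}u_r^2\,dr+\int_2^{5/2}u^2\,dr .
\]
No constant depends on $T$, so letting $T\to\infty$ proves the theorem.
\end{proof}

We end by justifying the reading \eqref{LEKstar}. The proof above does not
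depend on this discussion.

\begin{remark}\label{sum}
For $a=0$ the spaces $c_1L^2$ and $c_2L^2$ coincide. For $a\ne0$ the
theorem fails if $\chi f$ is measured in their algebraic sum.

Indeed, $r_a$ solves $z_0(r)/(r-M)=a\Phi/\tau$, and the left side has
positive derivative near $r=3$. Since $\tau_1$ and $\tau_2$ have opposite
signs, $c_1-c_2$ is $a\Phi$ times an elliptic symbol of order $-1$. So on
functions supported in $I\times\S^2$ we have
$\partial_\phi=(c_1-c_2)(x,D)S_1+S_0$, with $S_k$ of order $k$. Thus
$\partial_\phi$ maps $H^1$ into the algebraic sum. For $u$ supported in
$\{\chi=1\}$, the estimate applied to $u_\phi$ would then give
\begin{equation}\label{false}
 E[u_\phi](T)\lesssim E[u_\phi](0)+\|\Box_Ku\|_{L^2([0,T];H^1)}^2,
\end{equation}
uniformly in $T$.

Fix $T$, and let $u^\lambda$ be the real part of a Gaussian beam of
frequency $\lambda$ along an equatorial circular null geodesic
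\cite{Ra,Sb}. Normalize it by $E[u^\lambda_\phi](0)=1$, and construct it to
high enough order that $\Box_Ku^\lambda\to0$ in $L^2([0,T];H^1)$ as
$\lambda\to\infty$. The covector of this geodesic has constant components,
with $\Phi\ne0$. The conserved $\partial_t$-energy is coercive near it. So
for large $\lambda$ we have
$E[u_\phi^\lambda](t)\approx\|\nabla^2u^\lambda(t)\|_{L^2}^2\approx1$ on
$[0,T]$, with constants independent of $T$, while $u^\lambda$ and
$\nabla u^\lambda$ tend to zero in $L^2$. Taking $u=(t/T)u^\lambda$ in
\eqref{false} and letting $\lambda\to\infty$ gives $1\lesssim1/T$, which is
false for large $T$.
\end{remark}

\end{document}
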